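\documentclass[10pt, letterpaper]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\dd}{\mathrm d}
\newcommand{\dlog}{\mathrm d\log}

\begin{document}

\title{Kloosterman sheaves and Gauss sums on regular prehomogeneous vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a relative invariant of degree $d$ on a regular prehomogeneous vector space over a finite field. We study the Fourier transform of $\chi(f)$ twisted by an irreducible equivariant local system. Kazhdan and Polishchuk expressed it in terms of $d+2m$ Gauss sums and a constant $\zeta$, and left open whether $m=0$ and whether $\zeta$ is a root of unity. We prove both statements in every characteristic, and we determine the constant. The proof shows that the sums over the level sets of $f$ are Kloosterman sums. It follows that the formula of Denef and Gyoja in terms of the $b$-function, known for sufficiently large primes, holds at every prime of regular reduction.
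\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite field $k$ of characteristic $p$ with $q$ elements, a nontrivial additive character $\psi$ of $k$, a prime $\ell\neq p$, and an identification of $\Ql$ with $\mathbb C$. For a character $\chi$ of $k^*$, put
$$g(\chi)=\sum_{a\in k^*}\chi(a)\psi(a).$$
Away from the origin, the Fourier transform of $\chi$ is $g(\chi)\chi^{-1}$. Over the real numbers, Sato's fundamental theorem (\cite{SS}) extends the analogous identity to relative invariants of prehomogeneous vector spaces. We are concerned with the factor that replaces $g(\chi)$ in the finite field version of Sato's theorem. When we pass to a finite extension of $k$, characters are composed with the trace or the norm without change of notation.

Let $G$ be a smooth connected affine algebraic group over $k$, let $\mathfrak g$ be its Lie algebra over $\bar k$, and let $V$ be a representation of $G$ of dimension $n$. Let $f$ be a polynomial on $V$ of degree $d\geq 1$ such that $f(gv)=\alpha(g)f(v)$ for a character $\alpha:G\to\Gm$. Put $U=\{f\neq 0\}$. We have an equivariant morphism $\dlog f:U\to V^*$.

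\begin{definition}\label{defn:regular}
A point $x\in U(\bar k)$ is called \emph{regular} if the linear form $\xi=\dlog f(x)$ satisfies $\mathfrak g\xi=V^*_{\bar k}$. We call $(G,V,f)$ a \emph{regular prehomogeneous vector space} if it has a regular point.
\end{definition}

We assume this from now on. By Lemma \ref{lm:regular}, the regular points form an open orbit in $V$, and $\dlog f$ maps it bijectively onto an open orbit in $V^*$. The separable regular spaces of \cite{KP} satisfy the definition, but we do not require $G$ to be reductive.

Let $\cL$ be a geometrically irreducible $G$-equivariant lisse $\Ql$-sheaf on $U$, and let $t_{\cL}$ be its trace function. Over the open orbit, $\cL$ corresponds geometrically to an irreducible representation $\rho$ of the component group of the stabilizer $G_x$. For a regular point $x\in U(k)$ and $\xi=\dlog f(x)$, consider the sum
$$S(\chi,x)=\sum_{v\in U(k)}t_{\cL}(v)\chi(f(v))\psi(\xi(v)).$$

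For constant $\cL$, these sums go back to Gyoja and Kawanaka (\cite{GK}). Denef and Gyoja (\cite{DG}) evaluate them in terms of the $b$-function when the space is the reduction of a reductive prehomogeneous vector space modulo a sufficiently large prime. Kazhdan and Polishchuk treat arbitrary $\rho$, and they need no lifting to characteristic $0$. For $G$ reductive and $\cL$ with finite monodromy, they prove the following (\cite[Theorem 1.2]{KP}). There exist a finite extension $k_0$ of $k$, an integer $m\geq 0$, characters $\lambda_i,\mu_j$ of $k_0^*$, and a constant $\zeta$ of weight $0$ such that over any finite extension $k'$ of $k_0$ with $q'$ elements,
\begin{equation}\label{eqn:KP}
\frac{S(\chi,x)}{(-\sqrt{q'})^{n}}=\zeta^{[k':k]}\epsilon(x)t_{\cL}(x)\chi((-1)^mf(x))
\prod_{i=1}^{d+m}\frac{-g(\chi\lambda_i)}{\sqrt{q'}}\prod_{j=1}^{m}\frac{-g(\chi^{-1}\mu_j)}{\sqrt{q'}},
\end{equation}
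where $\epsilon(x)=\pm1$. In Remark 2 after that theorem, they observe that $m=0$ and $\zeta$ is a root of unity in the situation of \cite{DG}, and they leave open whether this holds for arbitrary $\rho$. We answer this question by proving an exact formula.

Choose a function $\theta:k\to\mathbb C^*$ with $\theta(a+b)=\theta(a)\theta(b)\psi(ab)$. Such a function exists because $\mathbb C^*$ is divisible, and for odd $p$ we may take $\theta(a)=\psi(a^2/2)$. Write
$$\frac{f(x+v)}{f(x)}=1+\xi(v)+h(v)+\cdots,$$
where $h$ is the quadratic term, and put
$$\gamma(x)=\sum_{v\in V(k)}\theta(\xi(v))\psi(-h(v)).$$
This is a quadratic Gauss sum attached to the Hessian of $-\log f$. It equals $q^{n/2}$ times a root of unity. For an \'etale $k$-algebra $B$ with norm $\mathrm N$ and trace $\mathrm{Tr}$, let $\gamma_B$ be the same sum for $V=B$, $f=\mathrm N$ and $x=1$.

\begin{theorem}\label{thm:main}
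There exist an \'etale $k$-algebra $B$ of dimension $d$ and a character $\beta$ of $B^*$ such that for every regular point $x\in U(k)$ and every character $\chi$ of $k^*$,
$$S(\chi,x)=t_{\cL}(x)\chi(f(x))\frac{\gamma(x)}{\gamma_B}\sum_{b\in B^*}\beta(b)\chi(\mathrm Nb)\psi(\mathrm{Tr}\,b).$$
The same identity holds over every finite extension of $k$ for the base change of $(B,\beta)$.
\end{theorem}

Once $B$ is split, the last sum is a product of exactly $d$ Gauss sums. There is no condition on $p$. In particular, $p$ may be $2$, and it may divide $d$ or the order of the component group. By Fourier inversion on $k^*$, the theorem is equivalent to the identities
$$\sum_{f(v)=t}t_{\cL}(v)\psi(\xi(v))=t_{\cL}(x)\frac{\gamma(x)}{\gamma_B}\sum_{\mathrm Nb=t/f(x)}\beta(b)\psi(\mathrm{Tr}\,b)\qquad(t\in k^*).$$

\begin{corollary}\label{cor:KP}
In the formula \eqref{eqn:KP}, we have $m=0$ and $\zeta$ is a root of unity, for every $\rho$ and in every characteristic.
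\end{corollary}

For the constant sheaf we can identify the Gauss sums. For $j$ prime to $p$, put
$$\gamma_j=\sum_{a\in k}\theta(a)\psi\Big(-\binom j2\frac{a^2}{j^2}\Big).$$

\begin{theorem}\label{thm:b}
Suppose $\cL=\Ql$.
\begin{enumerate}[(i)]
\item There are unique integers $e(j)$, indexed by the positive integers prime to $p$ and almost all zero, such that over $k$ and all its finite extensions
$$S(\chi,x)=\chi(f(x))\gamma(x)\prod_j\Big(\frac{g(\chi^j)}{\chi(j)^j\gamma_j}\Big)^{e(j)}.$$
\item Let $R$ be the local ring of a number field at a prime $\mathfrak p$ with residue field $k$. Suppose $(G,V,f)$ is the reduction of a triple over $R$ whose group is smooth and affine with connected reductive generic fiber. Let $b(s)=b_0\prod_{i=1}^d(s+a_i)$ be the $b$-function of the generic fiber. Then
$$\prod_j(T^j-1)^{e(j)}=\prod_{i=1}^d\big(T-\exp(2\pi\sqrt{-1}\,a_i)\big).$$
\end{enumerate}
\end{theorem}

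Thus the Denef--Gyoja formula holds at every prime where the reduction is regular. This is a rank condition which can be checked at a single point. Note that \cite{DG} also covers spaces that are not regular, and we say nothing about those.

We share with \cite{KP} the use of auxiliary coordinates and of Katz's classification of sheaves on $\Gm$. The additional tool is Theorem \ref{thm:infinity}, which computes the cohomology of an exponential sum on a smooth closed invariant subvariety of a representation when the phase has no critical point on the orbits at infinity. This nondegeneracy condition is the one used by Adolphson--Sperber (\cite{AS}) and Denef--Loeser (\cite{DL}) for tori, and by Fu--Li (\cite{FL}) and Fu--Li--Liu (\cite{FLL}) for reductive groups. The last two papers bound the rank by a degree using $\mathcal D$-modules. We need the exact rank and the local monodromy on more general varieties, and we obtain them from the Fourier transform of Katz and Laumon (\cite{KL}, \cite{L}), without resolving any singularities.

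Section 1 introduces the sheaf of level sums, states its structure theorem, and derives Theorem \ref{thm:main} and Corollary \ref{cor:KP} from it. Section 2 contains the calculation at infinity. Section 3 applies this calculation twice, to a level set of $f$ and to a Kummer cover of $U$, and proves the structure theorem. Theorem \ref{thm:b} is proved in Section 4. Four auxiliary lemmas are collected in the appendix.

\section{The sheaf of level sums}

\subsection{Kloosterman sheaves}\label{Kloosterman}

We write $\cL_\psi(u)$ and $\cL_\chi(u)$ for the inverse images by a function $u$ of the Artin--Schreier sheaf and the Kummer sheaf. Cohomology is always taken over $\bar k$. By a \emph{multiplicative character} we mean a character of $k'^*$ for some finite extension $k'$ of $k$, identified with its composites with norm maps. For a multiset $\Lambda=\{\chi_1,\ldots,\chi_d\}$ of multiplicative characters, the Kloosterman sheaf $\Kl(\Lambda)$ is defined by
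$$\Kl(\Lambda)[1-d]=R\,\mathrm{prod}_!\Big(\cL_\psi(z_1+\cdots+z_d)\otimes\bigotimes_i\cL_{\chi_i}(z_i)\Big),$$
where $\mathrm{prod}:\Gm^d\to\Gm$ is the product. We use two facts.
\begin{enumerate}[(a)]
\item $\Kl(\Lambda)$ is a geometrically irreducible lisse sheaf of rank $d$, pure of weight $d-1$. It is tame at $0$, its semisimplified monodromy at $0$ is $\bigoplus_i\cL_{\chi_i}$, and all its slopes at $\infty$ are $1/d$ (\cite[4.1.1, 7.4.1]{GKM}).
\item Let $\mathcal K$ be a lisse sheaf on $\mathbb G_{m,\bar k}$ which is totally wild at $\infty$ with Swan conductor $1$, and tame at $0$ with semisimplified monodromy $\bigoplus_{\chi\in\Lambda}\cL_\chi$. Then $\mathcal K$ is a multiplicative translate of $\Kl(\Lambda)$ (\cite[8.7.1]{GKM}, \cite[8.5.3]{ESDE}).
\end{enumerate}

\begin{lemma}\label{lm:regular}
Let $x$ be a regular point and let $\xi=\dlog f(x)$.
\begin{enumerate}[(i)]
\item We have $\mathfrak gx=V_{\bar k}$ and $\dd\alpha\neq0$. The Hessian of $\log f$ at $x$ is nondegenerate, and $f$ is homogeneous.
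\item Let $A$ be a $\bar k$-algebra, $v\in V(A)$ and $c\in A$. Then $\xi(Zv)=c\,\dd\alpha(Z)$ for all $Z\in\mathfrak g$ if and only if $v=cx$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hessian is the differential of $\dlog f$. It maps $\mathfrak gx$ onto $\mathfrak g\xi=V^*_{\bar k}$. So it is bijective, $\mathfrak gx=V_{\bar k}$, and the orbit of $x$ is open. For $c\in\bar k^*$, the invariant rational function $f(cv)/f(v)$ is therefore constant, and $f$ is homogeneous. Differentiating $f(gx)=\alpha(g)f(x)$ gives $\xi(Zx)=\dd\alpha(Z)$. Since $\xi\neq0$, we get $\dd\alpha\neq0$. The condition in (ii) now says that $v-cx$ is annihilated by $\mathfrak g\xi=V^*_{\bar k}$.
\end{proof}

Taking $c=1$ in (ii), we see that $x$ is the only point of $U$ mapped to $\xi$.

\subsection{Data and their quadratic Gauss sums}\label{data}

A \emph{datum} is a tuple $D=(G,V,f,\cL,x)$ as in the introduction, where $x\in U(k)$ is regular and $f(x)=1$. The last condition can always be arranged by rescaling $f$. We write $S_D(\chi)$ and $\gamma_D$ for $S(\chi,x)$ and $\gamma(x)$.

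The function $\varphi(v)=\theta(\xi(v))\psi(-h(v))$ satisfies
$$\varphi(v+w)=\varphi(v)\varphi(w)\psi\big(-\mathrm{Hess}_x(\log f)(v,w)\big).$$
By Lemma \ref{lm:regular}, it follows that $\gamma_D\bar\gamma_D=q^n$. The values of $\varphi$ are $p^2$-th roots of unity, and $\mathbb Q(\mu_{p^2})$ has only one prime above $p$. So $\gamma_D^2/q^n=\gamma_D/\bar\gamma_D$ is a unit all of whose conjugates have absolute value $1$. Hence $\gamma_D/q^{n/2}$ is a root of unity. Put
$$s_D(\chi)=\gamma_D^{-1}S_D(\chi).$$

The sum of two data is $D\oplus D'=(G\times G',V\oplus V',ff',\cL\boxtimes\cL',(x,x'))$. Its linear form is $\xi+\xi'$ and its quadratic term is $h+h'+\xi\xi'$. The functional equation of $\theta$ gives $\gamma_{D\oplus D'}=\gamma_D\gamma_{D'}$, and hence
\begin{equation}\label{eqn:mult}
s_{D\oplus D'}=s_Ds_{D'}.
\end{equation}

Suppose $p\nmid d$. As $\xi(x)=d$, we have $V=kx\oplus\ker\xi$, and the homogeneity of $f$ gives $h(ax+v)=\binom d2a^2+h(v)$ for $v\in\ker\xi$. So this decomposition is orthogonal for the Hessian, and the quadratic form $Q_D=-h|_{\ker\xi}$ has a nondegenerate polar form. Moreover,
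\begin{equation}\label{eqn:gamma}
\gamma_D=c_d\Gamma_D,\qquad \Gamma_D=\sum_{v\in(\ker\xi)(k)}\psi(Q_D(v)),
\end{equation}
where $c_d=\sum_{a\in k}\theta(da)\psi(-\binom d2a^2)$ is the same for all data of degree $d$.

Define the \emph{complex of level sums} on $\Gm$ by
$$K_D=Rf_!(\cL\otimes\cL_\psi(\xi)),$$
where $f$ is regarded as a morphism $U\to\Gm$. The trace formula gives
$$S_D(\chi)=\sum_{t\in k^*}t_{K_D}(t)\chi(t).$$

\begin{theorem}\label{thm:sheaf}
Let $D$ be a datum with $p\nmid d$, and let $r$ be the rank of $\cL$.
\begin{enumerate}[(i)]
\item We have $K_D=\cH_D[1-n]$ for a lisse sheaf $\cH_D$, and the canonical morphism $K_D\to Rf_*(\cL\otimes\cL_\psi(\xi))$ is an isomorphism.
\item There is a multiset $\Lambda_D$ of $d$ multiplicative characters such that $\cH_D$ is geometrically isomorphic to $\Kl(\Lambda_D)^{\oplus r}$.
\item Let $D'$ be another datum of degree $d$ such that $\Lambda_{D'}=\Lambda_D$, $\cL'$ has rank $1$, and $t_{\cL'}(x')=1$. Then
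$$\Gamma_D^{-1}t_{K_D}=t_{\cL}(x)\,\Gamma_{D'}^{-1}t_{K_{D'}}.$$
\end{enumerate}
\end{theorem}

The proof occupies Sections 2 and 3. We admit the theorem for the rest of this section.

\begin{corollary}\label{cor:coh}
Suppose $p\nmid d$. Then $H^*_c(U,\cL\otimes\cL_\chi(f)\otimes\cL_\psi(\xi))$ is concentrated in degree $n$ and has dimension $r$. If $\chi^{-1}\notin\Lambda_D$, it maps isomorphically to the cohomology without supports.
\end{corollary}

\begin{proof}
By (i), the two cohomologies are shifts of those of $\cH_D\otimes\cL_\chi$ on $\Gm$. This sheaf is tame at $0$, and totally wild at $\infty$ with Swan conductor $r$. The first assertion follows from the Grothendieck--Ogg--Shafarevich formula. If $\chi^{-1}\notin\Lambda_D$, the sheaf has no inertia invariants at $0$ or $\infty$, which gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{proofmain}

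A pair $(B,\beta)$ defines a datum with $V=B$, $f=\mathrm N$, $x=1$ and $\xi=\mathrm{Tr}$. The sheaf is the Lang sheaf of $\beta$ on the torus $\mathrm{Res}_{B/k}\Gm$. We let this torus act on $B$ through its Lang isogeny, so that the sheaf is equivariant. The point $1$ is regular because the trace form is nondegenerate. Over $\bar k$, the complex of level sums is $\Kl(\Lambda)[1-d]$, where $\Lambda$ is the multiset of geometric components of $\beta$.

Every multiset $\Lambda$ stable under $\chi\mapsto\chi^q$ arises in this way. We take one field factor for each orbit, counted with multiplicity, of degree equal to the length of the orbit. Let $s_\Lambda$ be the normalized sum $s$ of the resulting datum. It never vanishes, and $s_{\Lambda+\Lambda'}=s_\Lambda s_{\Lambda'}$ by \eqref{eqn:mult}. We must find a stable multiset $\Lambda_D$ of size $d$ such that
\begin{equation}\label{eqn:main}
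s_D=t_{\cL}(x)\,s_{\Lambda_D}.
\end{equation}

First suppose $p\nmid d$. The multiset $\Lambda_D$ in Theorem \ref{thm:sheaf} is stable because $\cH_D$ is defined over $k$. Then \eqref{eqn:main} follows from Theorem \ref{thm:sheaf} (iii) and \eqref{eqn:gamma}.

Next suppose $p\mid d$. Let $D_1$ be the datum defined by $(B,\beta)=(k,1)$. The degree of $D\oplus D_1$ is prime to $p$. The map $H^1_c(\Gm,\cL_\psi)\to H^1(\Gm,\cL_\psi)$ is zero, since it factors through $H^1_c(\A^1,\cL_\psi)=0$. By the K\"unneth formula, the map forgetting supports in Corollary \ref{cor:coh} is zero for $D\oplus D_1$ and $\chi=1$. Hence $\Lambda_{D\oplus D_1}$ contains the trivial character. Define $\Lambda_D$ by removing one copy of it. The case already proved gives $s_Ds_{D_1}=t_{\cL}(x)s_{\Lambda_D}s_{D_1}$, and we cancel $s_{D_1}$.

Any two regular points are conjugate under $G(\bar k)$, so the corresponding data are geometrically isomorphic. Thus $\Lambda_D$ does not depend on $x$. It does not change when $k$ is extended either, and the argument above applies to any pair $(B,\beta)$ with geometric components $\Lambda_D$. This gives the last assertion. \qed

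\subsection{Proof of Corollary \ref{cor:KP}}

Choose a finite extension $k'$ of $k_0$ over which $B$ splits and which has a regular point $x$ with $t_{\cL}(x)=r$. This is possible because $\cL$ has finite monodromy. For each character $\chi$ of $k'^*$, write
$$|S(\chi,x)|=r\,q'^{(n-w(\chi))/2}.$$
By \eqref{eqn:KP}, $w(\chi)$ is the number of trivial characters among the $\chi\lambda_i$ and the $\chi^{-1}\mu_j$. By Theorem \ref{thm:main}, it is the multiplicity of $\chi^{-1}$ in $\Lambda_D$. Summing over $\chi$ gives $d+2m=d$. So $m=0$, and the $\lambda_i$ form the multiset $\Lambda_D$. Comparing the two formulas over $k'$ once more, we get
$$\zeta^{[k':k]}=\pm\, q'^{(d-n)/2}\gamma(x)/\gamma_B,$$
which is a root of unity by \ref{data}. \qed

\section{Calculation at infinity}

This section does not involve prehomogeneous spaces. Let $E$ be a finite dimensional vector space over $k$, let $X\subset E$ be a smooth closed subscheme of pure dimension $\nu$, let $\cL$ be a lisse sheaf of rank $r$ on $X$, and let $\lambda$ be a linear form on $E$. Suppose that over $\bar k$ a smooth algebraic group $H$ with Lie algebra $\mathfrak h$ acts linearly on $E$, that it preserves $X$, and that $\cL$ is equivariant. Let $\overline E=\mathbb P(E\oplus k)$, with homogeneous coordinates $[v:z]$. Let $\overline X$ be the closure of $X$ in $\overline E$, and let $\overline{\cL}$ be the extension of $\cL$ to $\overline E$ by zero.

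\begin{definition}\label{defn:nondeg}
We say $\lambda$ is \emph{nondegenerate at infinity} if for every point $[v:0]\in\overline X(\bar k)$ there exists $Z\in\mathfrak h$ with $\lambda(Zv)\neq0$.
\end{definition}

Let $\Sigma$ be the zero scheme of $\dd(\lambda|_X)$, let $s$ be the coordinate on $\Gm$, let $\pi:X\times\Gm\to\Gm$ be the projection, and put
$$\cF=R\pi_!(\cL\otimes\cL_\psi(s\lambda)).$$
Let $\eta$ be the generic point of the henselization of $\mathbb P^1_k$ at $s=\infty$, and let $\sigma=1/s$. Denote by $\Psi$ the complex of nearby cycles at $\sigma=0$ of the sheaf $\overline{\cL}\otimes\cL_\psi(s\lambda)$ on $\overline E\times\eta$. Here and below, $\cL_\psi$ of a rational function is extended by zero along the poles.

For a quadratic form $Q$ on $k^\nu$ with nondegenerate polar form, let $\cG_Q$ be the direct image with compact supports of $\cL_\psi(sQ)$ under $\A^\nu\times\Gm\to\Gm$. It is a sheaf of rank $1$ placed in degree $\nu$, and it is the tensor product of a Kummer sheaf and a geometrically constant sheaf. Indeed, over $\bar k$ the form $Q$ is a sum of squares if $p$ is odd, and a sum of hyperbolic planes if $p=2$. The trace of $\cG_Q$ at $s=1$ is $\sum_v\psi(Q(v))$.

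\begin{theorem}\label{thm:infinity}
Suppose $\lambda$ is nondegenerate at infinity.
\begin{enumerate}[(i)]
\item $\Sigma$ is finite, and its length $\mu$ is at most $\deg\overline X$.
\item $\cF[\nu]$ is a lisse sheaf of rank $r\mu$, and $\cF\to R\pi_*(\cL\otimes\cL_\psi(s\lambda))$ is an isomorphism.
\item We have $\cF_{\bar\eta}\cong\bigoplus_{x\in\Sigma(\bar k)}\Psi_x$.
\item Let $x\in\Sigma(k)$, and suppose the quadratic term $Q$ of $\lambda|_X$ at $x$ has a nondegenerate polar form. Then, compatibly with the action of $\mathrm{Gal}(\bar\eta/\eta)$,
$$\Psi_x\cong\cL_x\otimes\big(\cL_\psi(s\lambda(x))\otimes\cG_Q\big)_{\bar\eta}.$$
\end{enumerate}
\end{theorem}

In particular, if $\cL$ is pure of weight $0$, then \cite{WeilII} gives
$$\Big|\sum_{v\in X(k)}t_{\cL}(v)\psi(\lambda(v))\Big|\leq r\mu\,q^{\nu/2}\leq r\deg(\overline X)\,q^{\nu/2}.$$

\subsection{A local model}\label{model}

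We work over $\bar k$. Let $b=[v_0:0]$ be a point of $\overline X$. Choose a linear form $l$ on $E$ with $l(v_0)=1$, and identify the chart $W=\{l\neq0\}$ of $\overline E$ with $\{(v,z):l(v)=1\}$. On $H\times W$, consider the function
$$y(g,v,z)=\lambda(gv).$$
By Definition \ref{defn:nondeg}, its restriction to $H\times\{b\}$ has nonzero differential at the identity. So $(1,b)$ has an open neighborhood $W'$ in $H\times W$ on which both morphisms
$$\overline E\xleftarrow{\ a\ }W'\xrightarrow{\ (y,\mathrm{pr})\ }\A^1\times W$$
are smooth, where $a$ is the action. We have $a^*\overline{\cL}\cong\mathrm{pr}^*\overline{\cL}$ by equivariance, and the inverse image of the rational function $\lambda$ under $a$ is $y/z$. Thus, locally for the smooth topology near $b$, the sheaf comes from $W$ and the phase is $y/z$, with $y$ an independent coordinate.

\subsection{Proof of Theorem \ref{thm:infinity}}

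\emph{Step 1.} The linear forms $v\mapsto\lambda(Zv)$ $(Z\in\mathfrak h)$ vanish on the scheme $\Sigma$. They have no common zero on $\overline X-X$, which has dimension less than $\nu$. So $\nu$ general forms among them have no common zero there. These cut out a closed subscheme of $\overline X$ contained in the smooth affine scheme $X$. It is finite of length $\deg\overline X$ and it contains $\Sigma$. This proves (i).

\emph{Step 2.} On $W'\times\Gm$, the inverse image of $\overline{\cL}\otimes\cL_\psi(s\lambda)$ coincides with the inverse image of $\overline{\cL}\otimes\cL_\psi(y/z)$ under the smooth $\Gm$-morphism
$$(sy,\mathrm{pr},s):W'\times\Gm\to\A^1\times W\times\Gm.$$
By Lemma \ref{lm:KL} (i) and smooth base change, the extension by zero of $\cL\otimes\cL_\psi(s\lambda)$ to $\overline X\times\Gm$ is equal to its total direct image. So $\cF\cong R\pi_*(\cL\otimes\cL_\psi(s\lambda))$.

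The sheaf on $\A^1\times W\times\Gm$ comes from $\A^1\times W$, and so it is universally locally acyclic over $\Gm$ (\cite[Th.\ finitude, 2.16]{SGA45}). Therefore $\overline{\cL}\otimes\cL_\psi(s\lambda)$ is locally acyclic over $\Gm$ at infinity. It is so on $X\times\Gm$ because $X$ is smooth. Hence the cohomology sheaves of $\cF$ are lisse. They vanish in degrees $<\nu$ since $X$ is smooth and affine. Applying this to the dual of $\cL$ and to $-\lambda$, and using Poincar\'e duality, we see that they vanish in degrees $>\nu$ as well. This proves (ii), except for the rank.

\emph{Step 3.} By proper base change, $\cF_{\bar\eta}\cong R\Gamma(\overline X,\Psi)$. Near a point at infinity, the phase is $y/(z\sigma)$ in the model \ref{model}, and $\Psi$ vanishes by Lemma \ref{lm:KL} (ii). On $X-\Sigma$, the morphism $\lambda$ is smooth and $\cL$ is lisse. So $\Psi$ is the tensor product of $\cL$ with the inverse image of the nearby cycles of $\cL_\psi(u/\sigma)$ on the $u$-line. These vanish by the same lemma. Thus $\Psi$ is supported on $\Sigma$, which proves (iii).

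\emph{Step 4.} We compute the rank, working over $\bar k$. Put
$$\widetilde E=\{([v:z],u)\in\overline E\times\A^1:\lambda(v)=uz\},$$
and let $\widetilde{\cL}$ be the inverse image of $\overline{\cL}$. The morphism $u:\widetilde E\to\A^1$ is proper. Let $P=Ru_*\widetilde{\cL}$. The base change of $\widetilde E$ by $a$ is the subscheme $\{y=uz\}$ of $W'\times\A^1$. This subscheme is also the base change of $(y,\mathrm{pr})$ by
$$W\times\A^1\to\A^1\times W,\qquad((v,z),u)\mapsto(uz,(v,z)).$$
So it is smooth over $W\times\A^1$, and the sheaf on it comes from $W$. It follows that along $z=0$ the morphism $u$ is locally acyclic relative to $\widetilde{\cL}$, and the nearby cycles of $\widetilde{\cL}\otimes\cL_\psi(u/\sigma)$ vanish there by Lemma \ref{lm:KL} (ii). For each $c\in\bar k$, proper base change gives
$$R\Phi(P)_c\cong\bigoplus_{x\in\Sigma,\,\lambda(x)=c}R\Phi_\lambda(\cL)_x,\qquad
R\Psi(P\otimes\cL_\psi(u/\sigma))_c\cong\bigoplus_{x\in\Sigma,\,\lambda(x)=c}\Psi_x,$$
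where $R\Phi$ denotes vanishing cycles over the $u$-line and $R\Psi$ denotes nearby cycles at $\sigma=0$.

Write $\dim$ and $\mathrm{dimtot}$ for the alternating sums of the dimensions, and of the dimensions plus the Swan conductors. For any complex $P$ on the line,
$$\dim R\Psi(P\otimes\cL_\psi(u/\sigma))_c=-\mathrm{dimtot}\,R\Phi(P)_c.$$
Indeed, both sides are additive in $P$, and the equality is clear for a sheaf supported at $c$. For a sheaf with zero stalk at $c$, it is Laumon's theorem that the local Fourier transform $\mathcal F^{(0,\infty')}(M)$, which is the only cohomology of these nearby cycles and lies in degree $1$, has dimension $\dim M+\mathrm{Swan}\,M$ (\cite[2.4.2, 2.4.3]{L}). Deligne's Milnor formula (\cite[XVI 2.4]{SGA7}) states that
$$\mathrm{dimtot}\,R\Phi_\lambda(\Ql)_x=(-1)^{\nu-1}\,\mathrm{length}\,\mathcal O_{\Sigma,x}.$$
As $\cL$ is lisse, we get $\sum_x\dim\Psi_x=(-1)^\nu r\mu$. Together with (iii), this completes the proof of (ii).

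\emph{Step 5.} By Lemma \ref{lm:Morse}, the henselian germ of $\lambda-\lambda(x)$ at $x$ is isomorphic over $k$ to the germ of $Q$ at $0$. To prove (iv), it remains to identify $(\cG_Q)_{\bar\eta}$ with the stalk at $0$ of the nearby cycles of $\cL_\psi(sQ)$. This is (iii) for the graph
$$\{(1,v,Q(v))\}\subset k\oplus k^\nu\oplus k$$
and the last coordinate, provided that this linear form is nondegenerate at infinity.

Let $\langle\,,\rangle$ be the polar form of $Q$. Over $\bar k$, there is a linear action of $\Gm$ on $\A^\nu$ with $Q(t\cdot v)=t^eQ(v)$ and $p\nmid e$. For odd $p$, take the scalar action. For $p=2$, write $Q=\sum u_iu_i'$ and scale the $u_i$. Let $H=\mathbb G_a^\nu\rtimes\Gm$ act by
$$w\cdot(c,v,c')=(c,\,v+cw,\,c'+\langle w,v\rangle+cQ(w)),\qquad t\cdot(c,v,c')=(c,\,t\cdot v,\,t^ec').$$
This action preserves the graph. A point at infinity has $c=0$. If $v\neq0$, some translation moves $c'$ to first order. If $v=0$, then $c'\neq0$, and $\Gm$ moves it to first order. \qed

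\section{Calculation on the sheaf of level sums}

Let $D$ be a datum with $p\nmid d$. We drop the subscript $D$ from $K_D$, $\cH_D$ and $Q_D$.

\subsection{The level set}\label{level}

Let $X=\{f=1\}$ and $H=\ker\alpha$. Then $X$ is smooth of dimension $n-1$, and by Lemma \ref{lm:regular}, $H$ is smooth with Lie algebra $\mathfrak h=\ker\dd\alpha$. Suppose $\xi(Zv)=0$ for all $Z\in\mathfrak h$. Then $Z\mapsto\xi(Zv)$ is a multiple $c\,\dd\alpha$, so $v=cx$ and $f(v)=c^d$ by Lemma \ref{lm:regular} (ii). At a point $[v:0]$ of $\overline X$, we have $v\neq0$ and $f(v)=0$. So $\xi$ is nondegenerate at infinity on $X$.

The same calculation shows that every critical point of $\xi|_X$ has the form $wx$ with $w^d=1$. Each of these points is critical because $\dlog f(wx)=\xi/w$, and its critical value is $dw$. A point $x+ax+v$ with $v\in\ker\xi$ lies on $X$ if and only if
$$da+\binom d2a^2+h(v)+\cdots=0.$$
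So $\xi=d+da=d+Q(v)+\cdots$ on $X$ near $x$. Multiplication by $w$ shows that the other critical points are nondegenerate too.

Let $[d]:\Gm\to\Gm$ be the \'etale morphism $s\mapsto s^d$. The map $(v,s)\mapsto sv$ identifies $X\times\Gm$ with the base change of $f:U\to\Gm$ by $[d]$. By Lemma \ref{lm:dilation}, there is a character $\omega$ of $k^*$ such that
$$[d]^*K\cong\cL_\omega\otimes\cF,$$
where $\cF$ is the complex of Section 2 for $(X,\cL|_X,\xi)$. Theorem \ref{thm:infinity} (ii) now gives Theorem \ref{thm:sheaf} (i), and shows that $\cH$ has rank $dr$.

By Theorem \ref{thm:infinity} (iii) and (iv), applied over a field containing $\mu_d$, the inertia group at $\infty$ acts on $[d]^*\cH$ through
\begin{equation}\label{eqn:infty}
\bigoplus_{w^d=1}\cL_\psi(dws)\otimes M_w,
\end{equation}
where each $M_w$ is tame of dimension $r$. The elements $dw$ are distinct and nonzero. So the summands are the isotypic components for wild inertia. All slopes of $\cH$ at $\infty$ are $1/d$, and its Swan conductor there is $r$. The component for $w=1$ is defined over $k$, and the corresponding summand of $([d]^*K)_{\bar\eta}$ is
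\begin{equation}\label{eqn:summand}
\cL_x\otimes\big(\cL_\psi(ds)\otimes\cL_\omega\otimes\cG_Q\big)_{\bar\eta}.
\end{equation}

\begin{proposition}\label{prop:tame}
The sheaf $\cH$ is tame at $0$.
\end{proposition}

\begin{proof}
Let $\tau_1,\ldots,\tau_{dr}$ be its slopes at $0$. Choose a positive integer $N$ prime to $p$ such that $N\tau_i>1$ whenever $\tau_i\neq0$. Put
$$X_N=\{(v,w)\in V\times\A^1:w^Nf(v)=1\},\qquad H_N=\{(g,a)\in G\times\Gm:a^N\alpha(g)=1\}.$$
Then $X_N$ is \'etale over $U$ and $H_N$ is \'etale over $G$, so both are smooth. The group $H_N$ acts by $(v,w)\mapsto(gv,aw)$. It preserves $X_N$, and the inverse image of $\cL$ is equivariant.

Take $\lambda(v,w)=\xi(v)+w$. Identifying the Lie algebra of $H_N$ with $\mathfrak g$, we have
$$\lambda(Z(v,w))=\xi(Zv)-\frac wN\,\dd\alpha(Z).$$
By Lemma \ref{lm:regular} (ii), these forms cut out the line $v=wx/N$ as a scheme. On this line, $w^Nf(v)=w^{N+d}/N^d$. Since $w^Nf(v)$ vanishes at the points at infinity of $X_N$, the form $\lambda$ is nondegenerate at infinity. Moreover, its critical scheme has length at most $N+d$. By Theorem \ref{thm:infinity}, $H^*_c(X_N,\cL\otimes\cL_\psi(\lambda))$ has dimension at most $r(N+d)$.

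Projecting to the $w$-line, we see that this cohomology is a shift of that of the lisse sheaf
$$[w\mapsto w^{-N}]^*\cH\otimes\cL_\psi(w)$$
on $\Gm$. The Swan conductor of this sheaf is $Nr$ at $w=0$, and $\sum_i\max(N\tau_i,1)$ at $w=\infty$. The Grothendieck--Ogg--Shafarevich formula gives
$$Nr+\sum_{i=1}^{dr}\max(N\tau_i,1)\leq r(N+d).$$
Hence $N\tau_i\leq1$ for all $i$. By the choice of $N$, all the $\tau_i$ vanish.
\end{proof}

\begin{proposition}\label{prop:isotypic}
Over $\bar k$, we have $\cH\cong\mathcal K^{\oplus r}$ for a lisse sheaf $\mathcal K$ of rank $d$.
\end{proposition}

\begin{proof}
An endomorphism of $\cH$ over $\bar k$ preserves each summand in \eqref{eqn:infty}. Restriction to the summand for $w=1$ gives an algebra homomorphism
$$\mathrm{End}(\cH)\to\mathrm{End}_{\Ql}(M_1).$$
It is injective, because the Galois group of $[d]$ permutes the summands transitively.

The group $G_x(\bar k)$ fixes $x$, $\xi$ and $f$, and so it acts on $\cH$. The space $M_1$ is the tensor product of $\cL_x$ and a line, and the action on it is the tensor product of the action on $\cL_x$ and a character. The action on $\cL_x$ is irreducible, since a subrepresentation defines a subsheaf of $\cL$ on the open orbit. By Burnside's theorem, the homomorphism above is surjective. So $\mathrm{End}(\cH)$ is a matrix algebra of size $r$, and its matrix units decompose $\cH$ into $r$ isomorphic summands.
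\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sheaf}]
Part (i) was proved in \ref{level}.

(ii) The sheaf $\mathcal K$ is tame at $0$, and totally wild at $\infty$ with Swan conductor $1$. Its characters at $0$ have finite order by Grothendieck's local monodromy theorem applied to $\cH$. Let $\Lambda_D$ be their multiset. By \ref{Kloosterman} (b), $\mathcal K$ is the inverse image of $\Kl(\Lambda_D)$ under $t\mapsto ct$ for some $c\in\bar k^*$. Over a finite extension of $k$, the sheaf $\Kl(\Lambda_D)$ is itself the sheaf of level sums of a datum, so \eqref{eqn:infty} applies to it. The wild characters of $[d]^*\mathcal K$ at $\infty$ are therefore the $\cL_\psi(dws)$ with $w^d=c$. Comparing with \eqref{eqn:infty} for $\cH$, we get $c=1$.

(iii) The sheaf $\cH_{D'}$ is geometrically irreducible, and $\cH$ is geometrically a sum of copies of it. So $K_D\cong C\otimes K_{D'}$, where $C$ is the Frobenius module $\mathrm{Hom}_{\bar k}(\cH_{D'},\cH)$ placed in degree $n-n'$. Take the summand \eqref{eqn:summand} on both sides and cancel $\cL_\psi(ds)$. We get
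$$\cL_x\otimes(\cL_\omega\otimes\cG_Q)_{\bar\eta}\cong C\otimes(\cL_{\omega'}\otimes\cG_{Q'})_{\bar\eta}.$$
Both sides are restrictions of shifted tame lisse sheaves on $\Gm$, and $\mathrm{Gal}(\bar\eta/\eta)$ surjects onto the tame fundamental group of $\mathbb G_{m,k}$. So the isomorphism holds on $\Gm$. Taking traces at $s=1$ gives $t_{\cL}(x)\Gamma_D=\mathrm{Tr}(C)\Gamma_{D'}$, where $\mathrm{Tr}(C)$ is the alternating trace of Frobenius. Since $t_{K_D}=\mathrm{Tr}(C)t_{K_{D'}}$, this is the required identity.
\end{proof}

\section{Relation with the $b$-function}

In this section $\cL=\Ql$. For $j$ prime to $p$, let $\Lambda_j$ be the set of multiplicative characters of order dividing $j$. Let $D_j$ be the datum with $G=\Gm$, $V=\A^1$, $f=(z/j)^j$ and $x=j$. Then $\xi=z$, and $K_{D_j}$ is the direct image of $\cL_\psi$ under a Kummer cover of degree $j$. So $\Lambda_{D_j}=\Lambda_j$, and \eqref{eqn:main} gives
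$$s_{\Lambda_j}(\chi)=s_{D_j}(\chi)=\frac{g(\chi^j)}{\chi(j)^j\gamma_j}.$$

\subsection{Proof of Theorem \ref{thm:b} (i)}

Over any finite field over which the members $\chi_i$ of $\Lambda_D$ are defined, we have $S_D(\chi)=c\prod_ig(\chi\chi_i)$, where $c\neq0$ does not depend on $\chi$. If $\tau\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q(\mu_p))$, then $\tau(S_D(\chi))=S_D(\tau\circ\chi)$. Hence
$$c\prod_ig(\chi\chi_i)=\tau(c)\prod_ig(\chi\cdot(\tau\circ\chi_i))$$
for all $\chi$. By Lemma \ref{lm:unique}, $\Lambda_D$ is stable under $\tau$. So the multiplicity of a character in $\Lambda_D$ depends only on its order, and we can write $\Lambda_D=\sum_je(j)\Lambda_j$ with integers $e(j)$. The formula follows from \eqref{eqn:main} and the multiplicativity of $s_\Lambda$. If $\chi$ has order $N$, the formula gives
\begin{equation}\label{eqn:abs}
|S_D(\chi)|=q^{\frac12(n-\sum_{N\mid j}e(j))}.
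\end{equation}
These absolute values, over all finite extensions of $k$, determine the $e(j)$. \qed

\subsection{The exponents in characteristic $0$}\label{exponents}

Assume the hypothesis of Theorem \ref{thm:b} (ii), and let $F$ be the fraction field of $R$. We use the same letters for the objects over $R$. By Lang's theorem, the special fiber has a regular $k$-point. Lift it to $x\in V(R)$, and rescale $f$ so that $f(x)=1$. By Nakayama's lemma, $\mathfrak g\xi=V^*$ over $R$. Spreading out, we get a datum $D_{\mathfrak q}$ over the residue field of $\mathfrak q$ for almost all primes $\mathfrak q$ of $F$, including $\mathfrak p$.

We recall the facts we need about the generic fiber (\cite{Gy}, \cite{DG}). There is a relative invariant $f^*\in F[V^*]$ of degree $d$ with character $\alpha^{-1}$, and
$$f^*(\partial)f^{s+1}=b(s)f^s,\qquad f^*(\dlog f)=b_0/f.$$
Here $b(s)=b_0\prod_{i=1}^d(s+a_i)$ with $b_0\neq0$ and $a_i\in\mathbb Q$, and
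$$\prod_i\big(T-\exp(2\pi\sqrt{-1}\,a_i)\big)=\prod_j(T^j-1)^{e_b(j)}$$
for certain integers $e_b(j)$. From \cite[Theorem A]{DG} we use only the absolute value of the sum. As the orbit of $\xi$ is open, that theorem says that for almost all $\mathfrak q$, the formula \eqref{eqn:abs} holds with the exponents $e_b(j)$ for $D_{\mathfrak q}$ over all finite extensions of the residue field. So for almost all $\mathfrak q$, the exponents of $D_{\mathfrak q}$ in Theorem \ref{thm:b} (i) are the $e_b(j)$.

\begin{lemma}\label{lm:integral}
If $p\mid j$, then $e_b(j)=0$.
\end{lemma}

\begin{proof}
Normalize $f^*$ so that $b_0=1$. Write $f^*=cf_1$, where $c\in F^*$ and $f_1\in R[V^*]$ has nonzero reduction. Since $\dlog f$ is dominant on the special fiber, $f_1(\dlog f)$ has nonzero reduction. The identity $cf\cdot f_1(\dlog f)=1$ then shows that $c$ is a unit. Evaluating $f^*(\partial)f^{s+1}$ at $x$, we see that the monic polynomial $b(s)$ lies in $R[s]$. So the $a_i$ have denominators prime to $p$. If $j$ were the largest multiple of $p$ with $e_b(j)\neq0$, then $\prod_i(T^i-1)^{e_b(i)}$ would have a zero or a pole at a primitive $j$-th root of unity. This is impossible.
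\end{proof}

\subsection{Proof of Theorem \ref{thm:b} (ii)}

Put
$$D'=D\oplus\bigoplus_{e_b(j)<0}D_j^{\oplus(-e_b(j))},\qquad D''=\bigoplus_{e_b(j)>0}D_j^{\oplus e_b(j)}.$$
By Lemma \ref{lm:integral}, these give data at $\mathfrak p$ and at almost all other primes. They have the same degree $\delta$. Adding $D_1$ to both if necessary, we may assume $p\nmid\delta$. Let $n'$ and $n''$ be their dimensions. By \ref{exponents}, we have $s_{D'}=s_{D''}$ at almost all primes. In odd characteristic, with $\theta(a)=\psi(a^2/2)$, a datum of dimension $n$ has $\gamma^4=q^{2n}$. Hence
\begin{equation}\label{eqn:fourth}
S_{D'}(\chi)^4=q^{2(n'-n'')}S_{D''}(\chi)^4
\end{equation}
at almost all primes, where $q$ is the cardinality of the field over which we sum.

We claim that \eqref{eqn:fourth} holds over every finite extension $k'$ of $k$, provided the order $N$ of $\chi$ exceeds $\delta$ and the orders of all members of $\Lambda_{D'_{\mathfrak p}}$ and $\Lambda_{D''_{\mathfrak p}}$. Choose a prime $\mathfrak P$ of $F(\mu_N)$ above $\mathfrak p$ and a $k$-embedding of its residue field in $k'$. Then $\chi$ is the composite of the $N$-th power residue symbol with a faithful character of $\mu_N$. This character defines a Kummer sheaf over the ring of integers of $F(\mu_N)$ with $N\ell$ inverted. We denote it by $\cL_\chi$, and we write $\chi$ for the resulting character at each prime.

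Consider either of the two data, and denote its constituents by $f$, $U$, $\xi$ and $n$. The scheme $Y=\{v\in U:\xi(v)=1\}$ is smooth over the base. At $\mathfrak P$ and at almost all other primes, we argue as follows. The locus $\xi=0$ in $U$ is stable under scalars and $\chi^\delta\neq1$, so $\cL_\chi(f)$ and its dual have no compactly supported cohomology on it. Its complement is $\Gm\times Y$. Therefore
$$R\Gamma_c(U,\cL_\chi(f)\otimes\cL_\psi(\xi))\cong R\Gamma_c(\Gm,\cL_{\chi^\delta}\otimes\cL_\psi)\otimes R\Gamma_c(Y,\cL_\chi(f)),$$
and by duality the same holds without supports. By Corollary \ref{cor:coh}, $H^*_c(Y,\cL_\chi(f))$ is a line in degree $n-1$. Frobenius acts on it by
\begin{equation}\label{eqn:frob}
(-1)^{n-1}S(\chi)/g(\chi^\delta).
\end{equation}
By constructibility, the compactly supported cohomology of the geometric generic fiber is also a line. It defines a character $\kappa$ of $\mathrm{Gal}(\overline F/F(\mu_N))$, whose Frobenius value is \eqref{eqn:frob} at almost all primes.

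At $\mathfrak P$, Corollary \ref{cor:coh} and the choice of $N$ show that forgetting supports is an isomorphism on $Y$. So the cup product pairing between $H^{n-1}_c(Y,\cL_\chi(f))$ and $H^{n-1}_c(Y,\cL_{\chi^{-1}}(f))$ is perfect on the special fiber. The specialization map to the cohomology of the generic fiber commutes with the cup product and the trace. It is therefore injective, and hence an isomorphism of lines. So $\kappa$ is unramified at $\mathfrak P$, and its value at the Frobenius of $k'$ is again \eqref{eqn:frob}.

Let $\kappa'$ and $\kappa''$ be the characters obtained from $D'$ and $D''$. By \eqref{eqn:fourth} and the Chebotarev density theorem, $(\kappa'/\kappa'')^4$ is the character of $\Ql(2n''-2n')$. Evaluating at the Frobenius of $k'$ proves the claim.

The number of characters $\chi$ excluded in the claim is bounded independently of $k'$. By \eqref{eqn:mult} and \eqref{eqn:main}, over large $k'$ each side of \eqref{eqn:fourth} is a constant times a product of Gauss sums. Lemma \ref{lm:unique} gives
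$$4\Big(\Lambda_{D_{\mathfrak p}}-\sum_{e_b(j)<0}e_b(j)\Lambda_j\Big)=4\sum_{e_b(j)>0}e_b(j)\Lambda_j.$$
Thus $e(j)=e_b(j)$ for all $j$. \qed

\section{Appendix}

The first lemma is a form of the acyclicity theorem of Katz and Laumon (\cite[2.4]{KL}).

\begin{lemma}\label{lm:KL}
Let $W$ be a $\bar k$-scheme of finite type, let $z$ be a function on $W$, let $W^\circ=\{z\neq0\}$, and let $M\in D^b_c(W^\circ,\Ql)$. Let $y$ be the coordinate on $\A^1$, and let $j:\A^1\times W^\circ\to\A^1\times W$ be the open immersion.
\begin{enumerate}[(i)]
\item The complex $Rj_*(M\otimes\cL_\psi(y/z))$ vanishes along $z=0$.
\item The complex $j_!(M\otimes\cL_\psi(y/(z\sigma)))$ on $\A^1\times W\times\eta$ has zero nearby cycles at $\sigma=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat finite coefficients of order a power of $\ell$.

(i) The Fourier transform in $y$ relative to $W$ is an equivalence of categories, and it commutes with restriction to $z=0$. It can be defined with or without supports (\cite[1.3.1.1]{L}), so it also commutes with $Rj_*$. The transform of $M\otimes\cL_\psi(y/z)$ is supported on $\{y'z=-1\}$, where $y'$ is the dual coordinate. This locus is closed in $\A^1\times W$ and does not meet $z=0$.

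(ii) Let $C$ be a smooth curve on which $\sigma$ is a nonconstant function. Apply (i) to $W\times C$ and the function $z\sigma$. Over $\sigma\neq0$, it shows that our complex is the total direct image from $z\neq0$. It then shows that the total direct image of our complex vanishes along $\sigma=0$. The nearby cycles are the direct limit of these restrictions over the finite separable extensions of the base trait, and each such extension comes from a curve $C$.
\end{proof}

\begin{lemma}\label{lm:Morse}
Let $\mathcal O$ be the henselization of $k[v_1,\ldots,v_\nu]$ at the origin, with maximal ideal $\mathfrak m$. Let $Q$ be a quadratic form with nondegenerate polar form, and let $\lambda\in Q+\mathfrak m^3$. Then $\lambda=Q(v')$ for a system of coordinates $v'$ of $\mathcal O$.
\end{lemma}

\begin{proof}
Write $Q=v^tAv$ and $\lambda-Q=v^tCv$, where $C$ has entries in $\mathfrak m$. As $A+A^t$ is invertible, Hensel's lemma gives a matrix $M$ with entries in $\mathfrak m$ such that $(A+A^t)M+M^tAM=C$. Take $v'=v+Mv$.
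\end{proof}

Over $\bar k$ and for reductive $G$, the next lemma is \cite[Lemma 2.2]{KP}.

\begin{lemma}\label{lm:dilation}
Let $(G,V,f)$ and $\cL$ be as in the introduction, and let $\mathrm{dil}:\Gm\times U\to U$ be the scalar multiplication. There exist a character $\omega$ of $k^*$ and a $G$-equivariant isomorphism $\mathrm{dil}^*\cL\cong\cL_\omega\boxtimes\cL$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the orbit of a regular point $x$. Over $\bar k$, a $G$-equivariant lisse sheaf on $\Gm\times\Omega$ is the same as a lisse sheaf on $\Gm$ with an action of $\pi_0(G_x)$. For $\mathrm{dil}^*\cL$, the fiber at $1$ is the irreducible representation $\rho$. So geometrically $\mathrm{dil}^*\cL\cong\Theta\boxtimes\cL$ with $\Theta$ of rank $1$. This holds on $\Gm\times\Omega$, and hence on the normal scheme $\Gm\times U$.

We have $\Theta=\mathrm{pr}_{1*}\mathcal Hom(\mathrm{pr}_2^*\cL,\mathrm{dil}^*\cL)$, so $\Theta$ and the isomorphism are defined over $k$. The stalk of $\Theta$ at $1$ is trivial, and the associativity of the scalar action gives $\Theta(ss')\cong\Theta(s)\otimes\Theta(s')$. Since $\Theta(s^q)\cong\Theta(s)$, the sheaf $\Theta(s^{q-1})$ is trivial. So $\Theta\cong\cL_\omega$ for a character $\omega$ of $k^*$.
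\end{proof}

The last lemma is a variant of \cite[Lemma 2.5]{KP} which allows exceptional characters.

\begin{lemma}\label{lm:unique}
Let $\Lambda$ and $\Lambda'$ be nonempty finite multisets of characters of $k^*$. Suppose there is an integer $M$ such that for every finite extension $k'$ of $k$, the ratio
$$\prod_{\lambda\in\Lambda}g(\chi\lambda)\Big/\prod_{\lambda\in\Lambda'}g(\chi\lambda)$$
takes the same value at all but at most $M$ characters $\chi$ of $k'^*$. Then $\Lambda=\Lambda'$.
\end{lemma}

\begin{proof}
Let $q'=|k'|$, and let $t$ and $t'$ be the trace functions on $k'^*$ of $\Kl(\Lambda)$ and $\Kl(\Lambda')$, twisted to have weight $0$. Put $A(\chi)=\prod_{\lambda\in\Lambda}(g(\chi\lambda)/\sqrt{q'})$, and define $A'$ in the same way. The Plancherel formula gives
$$\Big|\sum_{a\in k'^*}t(a)\overline{t'(a)}\Big|=\frac{q'}{q'-1}\Big|\sum_\chi A(\chi)\overline{A'(\chi)}\Big|.$$
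Every term on the right has absolute value at most $1$. Apart from at most $M+|\Lambda|+|\Lambda'|$ of them, the terms are equal to a single number of absolute value $1$. So the left side is $q'+O(1)$. If the two geometrically irreducible sheaves were not geometrically isomorphic, it would be $O(\sqrt{q'})$ by \cite[3.3.1]{WeilII}. Hence they are geometrically isomorphic, and their monodromies at $0$ give $\Lambda=\Lambda'$.
\end{proof}

\end{document}
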